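\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\half}{\tfrac12}
\newcommand{\HFK}{\mathit{HFK}}

\begin{document}

\title{Shelling the grid poset along one circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{knot Floer homology; grid diagram; EL-shellability; Bruhat order}
\subjclass[2020]{57K18, 06A07}

\begin{abstract}
Sarkar proved that an explicit labeling of empty rectangles is an EL-shelling of every closed interval in the poset of a grid diagram. We give a short proof of this theorem. The first rectangle of the lexicographically smallest chain can be found from the coefficients of a domain along a single circle. One comparison on that circle then gives both the existence and the uniqueness of an increasing chain.
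\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OS} and independently to Rasmussen \cite{Ras}, assigns bigraded homology groups to a knot $K\subset S^3$. Its original definition counts holomorphic disks. Manolescu, Ozsv\'ath and Sarkar \cite{MOS} showed that when $K$ is presented by a grid diagram, one can count empty rectangles on a torus instead. The resulting combinatorial theory is developed in \cite{MOST,OSS}.

Sarkar \cite{Sar} observed that the grid complex for $\HFK^-(S^3,K;\F_2)$ comes from a poset $\mc G$, in which two elements are comparable when a positive domain joins them. He labeled the covering relations by triples of integers, and proved that this labeling is an EL-shelling of each closed interval \cite[Theorem 4.1]{Sar}; see also \cite{Thesis}. His proof, the only one we know of, has three parts. The first cuts a positive domain into empty rectangles; the original argument for this step was later corrected by Manolescu and Sarkar \cite[Section 2.1]{MS}. The second shows that the lexicographically smallest chain is increasing, by inspecting the hexagons formed by two rectangles. The third shows that no other chain is increasing, by three separate inductions.

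In this note we prove the same theorem, for the same labeling, from two observations. The labeling depends on a vertical circle $l$. We consider rectangles crossing $l$ that are required to lie in the domain \emph{only along $l$}, and are not required to be empty. The first observation is that the one with the smallest label is automatically empty and automatically lies in the domain (Lemma~\ref{lem:tight}). The second is that removing an empty rectangle $R$ does not affect whether a first step with a smaller label than $R$ is available (Lemma~\ref{lem:compare}); by the first observation, this only has to be checked along $l$. The two directions of this equivalence give the two halves of EL-shellability. No decomposition lemma is assumed and no hexagons are classified. The only outside fact used in the proof is that an empty rectangle changes the Maslov grading by one.

Several ingredients have earlier sources. Choosing first the nearest left side and then the least width, and following this choice as a rectangle is removed, are ideas from the proof of \cite[Lemma 4.3]{Sar}. The condition \eqref{eq:corner} below replaces the admissibility condition used there, which involves a whole horizontal segment, by a test on one square. The model for such greedy arguments is Edelman's shelling of the Bruhat order on the symmetric group \cite{Ede}, which Dyer \cite{Dye} extended to Coxeter groups, and the rectangles crossing $l$ are analogous to the covers in the $k$-Bruhat order of Bergeron and Sottile \cite{BS}. The identity \eqref{eq:box} is the toroidal form of the usual comparison of rank functions of permutations, and its local version is also the starting point of the decomposition argument in \cite[Section 2.1]{MS}.

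\section{Partially ordered sets}

Let $(P,\preceq)$ be a poset whose closed intervals $[y,x]=\{z\mid y\preceq z\preceq x\}$ are finite. We write $y\leftarrow z$ when $z$ \emph{covers} $y$, meaning that $y\prec z$ and nothing lies strictly between them. An interval is \emph{graded} if its maximal chains all have the same number of elements.

Suppose that the closed intervals are graded and that each covering relation carries a \emph{label} from a totally ordered set. Reading a maximal chain of an interval from the bottom up gives a sequence of labels. The labeling is an \emph{EL-shelling} if every closed interval has exactly one maximal chain whose sequence is increasing, and this sequence is lexicographically smaller than that of any other maximal chain. The word ``increasing'' may be read weakly or strictly; for our labeling the two readings will agree. The interest of the notion comes from the following theorem, which we need only in Section~\ref{sec:flow}.

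\begin{thm}[Bj\"orner \cite{Bjo}]\label{thm:bjorner}
If a finite graded closed interval has an EL-shelling, then its order complex is shellable.
\end{thm}

\section{Grid diagrams}

We recall the setting of \cite{Sar}. A \emph{grid diagram} of index $n$ is drawn on the torus $\R^2/n\Z^2$. The horizontal and vertical lines through the lattice points project to the $\alpha$ and $\beta$ circles, which divide the torus into squares, arranged in $n$ rows and $n$ columns. There are markings $X_1,\dots,X_n$ and $O_1,\dots,O_n$ in the squares, with one $X$ and one $O$ in each row and in each column. Joining the markings along the rows and columns traces out a link, which we assume to be a knot.

A \emph{generator} $\wt x$ is a set of $n$ points, one on each $\alpha$ circle and one on each $\beta$ circle. A \emph{domain} from $\wt x$ to $\wt y$ is an integer combination $D$ of squares with $\partial(\partial D|_\alpha)=\wt y-\wt x$. It is \emph{positive} if none of its coefficients is negative. It is an \emph{empty rectangle} if it is an embedded rectangle with no point of $\wt x$ or $\wt y$ in its interior. In that case the top-left and bottom-right corners belong to $\wt y$, and trading them for the other two corners gives $\wt x$.

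Let $\mc G$ be the set of expressions $x=\wt x\prod_j U_j^{p_j}$ with all $p_j\geq0$. For a second element $y=\wt y\prod_j U_j^{q_j}$, let $\mc D(x,y)$ be the set of domains from $\wt x$ to $\wt y$ with coefficient $0$ at each $X_j$ and coefficient $q_j-p_j$ at each $O_j$. We write $y\preceq x$ if $\mc D(x,y)$ contains a positive domain. The \emph{Maslov grading} is a function $M\colon\mc G\to\Z$, and all we need to know about it is that
\begin{equation}\label{eq:maslov}
M(x)-M(y)=1\quad\text{whenever $\mc D(x,y)$ contains an empty rectangle.}
\end{equation}
This is the standard fact that the grid differential has degree $-1$; see \cite[Section 2.2]{MOST} or \cite[Chapter 4]{OSS}.

We will work in the plane. The \emph{points of $x$} are the lattice points lying over $\wt x$, and a domain is a doubly periodic function $D(u,v)$ on the centers of the squares. A \emph{box} is a rectangle $B=[u,u']\times[v,v']$ whose corners are such centers. For $D\in\mc D(x,y)$ we have
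\begin{equation}\label{eq:box}
D(u,v)+D(u',v')-D(u,v')-D(u',v)=\#(B\cap x)-\#(B\cap y).
\end{equation}
Indeed, for a unit box this is the equation $\partial(\partial D|_\alpha)=\wt y-\wt x$ at one lattice point, and both sides add when boxes are joined. For positive $D$, it has the following consequence.
\begin{itemize}
\item[$(*)$] If $D$ vanishes at the bottom-left and top-right corners of a box, but not at all four corners, then the box contains a point of $y$.
\end{itemize}

The identity also gives the well-known fact that $\mc D(x,y)$ has at most one element. By \eqref{eq:box}, the difference of two elements has the form $f(u)+g(v)$, and it vanishes at all the markings. So $f$ is constant as we follow the knot from marking to marking, and $g=-f$. It follows that $\preceq$ is a partial order, and that if $y\preceq z\preceq z'\preceq x$, then the domain from $z'$ to $z$ is a positive summand of the domain from $x$ to $y$. In particular, closed intervals are finite.

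Now let $l$ be the vertical circle through the middle of some column, and choose coordinates so that the line $L=\{\half\}\times\R$ lies over it. Let $D\in\mc D(x,y)$ be positive. We say that $D$ \emph{meets} $l$ if it is non-zero on some square of that column. For integers $h<k$, we say that $D$ \emph{fills} $[h,k]$ if $D(\half,v)>0$ for every half-integer $v$ between $h$ and $k$. This forces $k-h<n$, because the column contains an $X$.

A \emph{candidate} for $(y,D)$ is a rectangle $[a,b]\times[h,k]$ with $a\leq0<b$, such that $(a,k)$ and $(b,h)$ are points of $y$ and $D$ fills $[h,k]$. Since $y$ has points at every integer height on both sides of $L$, we may always take $h=k-1$. Thus, for a point $(a,k)$ of $y$ with $a\leq 0$,
\begin{equation}\label{eq:corner}
(a,k)\text{ is the top-left corner of a candidate}\iff D(\half,k-\half)>0.
\end{equation}
Of two rectangles crossing $L$, the \emph{tighter} is the one whose left side is closer to $L$ or, in case of a tie, the one whose right side is closer to $L$. If $D$ meets $l$, then candidates exist by \eqref{eq:corner}, and so there is a tightest one.

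\begin{lem}\label{lem:tight}
Let $D\in\mc D(x,y)$ be a positive domain that meets $l$. Then a tightest candidate for $(y,D)$ projects to an empty rectangle $R\in\mc D(z,y)$, for some $z$ with $y\prec z\preceq x$.
\end{lem}

\begin{proof}
Let $C=[a,b]\times[h,k]$ be a tightest candidate, and let $[h_0,k_0]\supseteq[h,k]$ be the largest interval that $D$ fills. Then $D$ vanishes at $(\half,h_0-\half)$ and at $(\half,k_0+\half)$. Consider the regions
\[
A=(a,\half)\times(h,k_0]\qquad\text{and}\qquad A'=(\half,b)\times[h_0,k)
\]
of Figure~\ref{fig:tight}. A point of $y$ in $A$ could replace the top-left corner of $C$, and a point of $y$ in $A'$ could replace its bottom-right corner. Either would give a tighter candidate. So $y$ has no point in $A\cup A'$, and in particular none in the interior of $C$.

Suppose that $D$ vanishes at the center $P=(u,v)$ of a square of $C$. As $D(\half,v)>0$, we have $u\neq\half$. If $u>\half$, take the box with bottom-left corner $(\half,h_0-\half)$ and top-right corner $P$. If $u<\half$, take the box with bottom-left corner $P$ and top-right corner $(\half,k_0+\half)$. In either case $(\half,v)$ is a third corner, so the box contains a point of $y$ by $(*)$. But all its lattice points lie in $A\cup A'$, a contradiction.

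Hence $D>0$ on every square of $C$. So $C$ contains no $X$, its width and height are less than $n$, and it projects to an empty rectangle $R$ from some generator $\wt z$ to $\wt y$, with $D-R$ positive. Define $z$ by giving $U_j$ its exponent in $x$ plus the coefficient of $D-R$ at $O_j$. Then $z\in\mc G$, $D-R\in\mc D(x,z)$ and $R\in\mc D(z,y)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[black!10] (-3,0) rectangle (0.5,4);
\fill[black!20] (0.5,-1) rectangle (4,3);
\draw[thick] (-3,0) rectangle (4,3);
\draw[dotted] (0.5,-2.3) -- (0.5,5.3) node[above] {$L$};
\draw[dashed] (0.5,-1.5) rectangle (2.5,1.5);
\draw[line width=2pt] (0.5,-1) -- (0.5,4);
\fill (-3,3) circle (4pt) node[left] {$(a,k)$};
\fill (4,0) circle (4pt) node[right] {$(b,h)$};
\node[fill=white,inner sep=1pt] at (0.5,4.5) {$0$};
\node[fill=white,inner sep=1pt] at (0.5,-1.5) {$0$};
\node[right] at (0.6,3.9) {$k_0$};
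\node[left] at (0.4,-0.9) {$h_0$};
\node at (2.8,1.85) {$P$};
\node at (-1.3,1.5) {$A$};
\node at (3.3,0.7) {$A'$};
\end{tikzpicture}
\caption{A tightest candidate. The domain is non-zero along the heavy segment. The dashed box is the one used when $P$ lies to the right of $L$.}\label{fig:tight}
\end{figure}

\begin{lem}\label{lem:covers}
We have $y\leftarrow x$ if and only if $\mc D(x,y)$ contains an empty rectangle. Every closed interval of $\mc G$ is graded.
\end{lem}

\begin{proof}
If $y\leftarrow x$, place $l$ so that it meets the domain from $x$ to $y$. The element $z$ of Lemma~\ref{lem:tight} must be $x$, so this domain is an empty rectangle. By \eqref{eq:maslov}, every maximal chain in any interval $[y,x]$ therefore has $M(x)-M(y)$ steps. This number is $1$ when the domain is an empty rectangle, which gives the converse.
\end{proof}

\section{Shellability}

Fix the circle $l$ in any column. Sarkar's label of an empty rectangle $R$ is the triple $\lambda(R)=(s,i,t)$ defined as follows. We set $s=0$ if $R$ meets $l$, and $s=1$ if it does not. Starting from $l$, we walk to the $\beta$ circle carrying the left side of $R$, heading left if $s=0$ and right if $s=1$; then $i$ is the number of $\beta$ circles encountered, including the last. Finally, $t$ is the width of $R$. Triples are ordered lexicographically. By Lemma~\ref{lem:covers}, this labels all the covering relations of $\mc G$.

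\begin{thm}[Sarkar]\label{thm:main}
For all $y\preceq x$ in $\mc G$, the labeling $\lambda$ is an EL-shelling of $[y,x]$.
\end{thm}

A label specifies the two $\beta$ circles carrying the sides of the rectangle, and the points of $y$ on those circles then specify its corners. So distinct covers of $y$ have distinct labels. Also, two consecutive steps of a chain never have the same label, since their rectangles would together contain a whole column, and hence an $X$. Thus a weakly increasing chain is strictly increasing.

Let $m(y,x)$ be the smallest label of a covering relation $y\leftarrow z$ with $z\preceq x$, and put $m(x,x)=\infty$. We give a candidate $[a,b]\times[h,k]$ the label $(0,1-a,b-a)$. This agrees with $\lambda$ when the candidate projects to an empty rectangle, and being tighter means having a smaller label.

\begin{lem}\label{lem:first}
Let $D\in\mc D(x,y)$ be positive. If $D$ meets $l$, then $m(y,x)$ is the smallest label of a candidate for $(y,D)$. Otherwise there are no candidates, and $m(y,x)$ exceeds every label with $s=0$.
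\end{lem}

\begin{proof}
The rectangle of a relation $y\leftarrow z\preceq x$ lies in $D$, so it either has $s=1$ or lifts to a candidate. Conversely, a tightest candidate comes from such a relation, by Lemmas~\ref{lem:tight} and~\ref{lem:covers}.
\end{proof}

\begin{lem}\label{lem:compare}
Let $y\leftarrow z\preceq x$, and let $R$ be the empty rectangle from $z$ to $y$. Then
\[
m(y,x)<\lambda(R)\iff m(z,x)<\lambda(R).
\]
\end{lem}

\begin{proof}
Let $D\in\mc D(x,y)$ and $E=D-R\in\mc D(x,z)$ be the two positive domains. The statement involves only the relative order of labels of rectangles lying in $D$. If $D$ misses $l$, these all have $s=1$. Moving $l$ one column to the right then turns $(1,1,t)$ into $(0,1,t)$, and $(1,i,t)$ into $(1,i-1,t)$ for $i>1$, which preserves their order. So we may assume that $D$ meets $l$. If $R$ misses $l$, then $E$ meets $l$ as well, and both inequalities hold by Lemma~\ref{lem:first}.

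Otherwise, lift $R$ to $[a,b]\times[h,k]$ with $a\leq0<b$. By Lemma~\ref{lem:first}, we must show that $(y,D)$ has a candidate tighter than this rectangle if and only if $(z,E)$ does. In the open strip $(a,b)\times\R$, the elements $y$ and $z$ have the same set $S$ of points. Since $R$ is empty, no point of $S$ has its height in $[h,k]+n\Z$. Along $L$, the domains $D$ and $E$ agree away from these heights. A tighter candidate is of one of two kinds.

\emph{Its top-left corner lies in $S$.} For $(u,v)\in S$ we have $D(\half,v-\half)=E(\half,v-\half)$. So by \eqref{eq:corner}, such a candidate exists for $(y,D)$ if and only if one exists for $(z,E)$.

\emph{Its left side lies on $\{a\}\times\R$, and its bottom-right corner $(u,v)$ lies in $S$.} Translating vertically by a multiple of $n$, we may take it to be $[a,u]\times[v,k]$ in the case of $(y,D)$, and $[a,u]\times[v,h]$ in the case of $(z,E)$. In both cases $v<h$, because $v\notin[h,k]$. So it suffices to check that, for $v<h$,
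\[
D\text{ fills }[v,k]\iff E\text{ fills }[v,h].
\]
If $E$ fills $[v,h]$, then $D=E+R$ fills $[v,k]$. If $D$ fills $[v,k]$, then $k-v<n$, so $D$ and $E$ agree along $L$ between the heights $v$ and $h$, and $E$ fills $[v,h]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $y$ and $x$ are arbitrary, we need only consider the maximal chains of $[y,x]$ itself. Let $y=z_0\leftarrow z_1\leftarrow\dots\leftarrow z_r=x$ be one, with labels $\lambda_1,\dots,\lambda_r$, and put $m_j=m(z_{j-1},x)$, so that $m_j\leq\lambda_j$ and $m_{r+1}=\infty$. Distinct covers of an element have distinct labels, so there is a unique lexicographically smallest chain, and it is characterized by $\lambda_j=m_j$ for all $j$. Lemma~\ref{lem:compare} says that
\[
\lambda_j=m_j\iff\lambda_j\leq m_{j+1}.
\]
For the smallest chain, this gives $\lambda_j\leq m_{j+1}=\lambda_{j+1}$ for $j<r$, so that chain is increasing. Conversely, suppose our chain is increasing. We have $\lambda_r=m_r$, since $m_{r+1}=\infty$. If $\lambda_{j+1}=m_{j+1}$, then $\lambda_j\leq m_{j+1}$, and so $\lambda_j=m_j$. By downward induction, our chain is the smallest one.
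\end{proof}

\section{Flow category}\label{sec:flow}

By Theorems~\ref{thm:main} and~\ref{thm:bjorner}, every closed interval of $\mc G$ is shellable. This is the input to the construction of \cite[Section 5]{Sar}. Combined with the local thinness of $\mc G$ \cite[Lemma 3.6]{Sar}, it produces a PL flow category whose objects are the elements of $\mc G$, and whose space of morphisms from $x$ to $y$ is a ball of dimension $M(x)-M(y)-1$ whenever $y\prec x$. That construction applies unchanged. For framed flow categories associated to grid diagrams, and the resulting stable homotopy types, see \cite{MS}.

\end{document}
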